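\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Integral curvature gaps for expanding and steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complete gradient expanding and steady Ricci solitons with nonnegative Ricci curvature and integrable scalar curvature in every dimension $n\ge3$. The expanding ones are flat, and the steady ones are Ricci flat or quotients of the product of the cigar with a Ricci flat manifold. Polynomial growth of $\int_{B_r}R$ at a small rate is also allowed. For steady solitons with nonnegative curvature operator we prove, for every integer $k\geq1$, that $\liminf r^{-k}\int_{B_r}R=0$ forces the Ricci tensor to have rank at most $2k$. For $k\le2$, nonnegative sectional curvature is enough. This gives the optimal volume bound $\Vol B_r\ge c\,r^{\lceil n/2\rceil}$ when, in addition, the Ricci curvature is positive.
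\end{abstract}

\maketitle

\section{Introduction and main results}

A connected Riemannian manifold $(M^n,g)$ is a gradient Ricci soliton if
\[
\Ric+\nabla^2f=\lambda g
\]
for a smooth function $f$ and a constant $\lambda$. We consider the expanding case $\lambda<0$ and the steady case $\lambda=0$. We write $R$ for the scalar curvature and $B_r$ for the ball of radius $r$ about a fixed point $o$.

In dimension two the only complete nonflat steady soliton is Hamilton's cigar $\Sigma^2$, see \cite{BM}. In dimension three the Bryant soliton is the only nonflat noncollapsed one \cite{Bre}, but there are also the collapsed flying wings of Lai \cite{Lai}. In higher dimensions there are many examples, and one tries to single out the simplest ones by their behavior at infinity.

Deruelle \cite{Der} showed that a nonflat steady soliton with nonnegative sectional curvature and $R\in L^1$ is covered by $\Sigma^2\times\RR^{n-2}$. Catino, Mastrolia and Monticelli \cite{CMM} obtained the same conclusion from $\liminf r^{-1}\int_{B_r}R=0$; a second proof is due to Munteanu, Sung and Wang \cite{MSW}. It is also proved in \cite{CMM} that an expanding soliton with $R\in L^1$ is flat if it has nonnegative sectional curvature, or if $n=3$ and $\Ric\ge0$.

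Less is known when $n\ge4$ and only $\Ric\ge0$ is assumed. Deruelle \cite{Der} proved a local splitting for steady solitons with $R\in L^1$, provided that $|\Rm|\to0$ and $2\Ric(\nabla f,\nabla f)\le R|\nabla f|^2$. Chan \cite{Chan} extended the steady theorem of \cite{CMM} to K\"ahler solitons with $\Ric\ge0$. Recently Hsiao \cite{Hsiao} showed that, for a proper potential, an integrable pointwise decay rate of $\Ric$ makes a steady soliton asymptotically cylindrical.

We improve the theorems of \cite{CMM} in two directions: we weaken the curvature assumption, and we allow faster growth. For $\alpha\in\RR$ consider the condition
\begin{equation}\tag{$\mathrm{H}_\alpha$}
\liminf_{r\to\infty}\ \frac1{r^\alpha}\int_{B_r}R=0 .
\end{equation}
If $R\in L^1(M)$, it holds for every $\alpha>0$.

\begin{theorem}\label{T1}
Let $(M^n,g)$, $n\ge3$, be a complete gradient expanding Ricci soliton with $\Ric\ge0$ which satisfies $(\mathrm H_\alpha)$. Assume one of the following:
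\begin{itemize}
\item[(a)] $\alpha<1$, or $\alpha=1$ and $n\ge4$;
\item[(b)] $\alpha<n-2$ and $R\to0$ at infinity;
\item[(c)] $\alpha=n-2$, and either the sectional curvature is nonnegative or $R=O(d(o,\cdot)^{-2})$.
\end{itemize}
Then $M^n$ is isometric to $\RR^n$.
\end{theorem}

\begin{theorem}\label{T2}
Let $(M^n,g)$, $n\ge3$, be a complete gradient steady Ricci soliton with $\Ric\ge0$ which satisfies $(\mathrm H_\alpha)$ for some $\alpha<\frac12$. Then $M^n$ is Ricci flat, or it is a quotient of $\Sigma^2\times N^{n-2}$ with $N$ Ricci flat.
\end{theorem}

The steady theorem of \cite{CMM} is the case $k=1$ of our third result.

\begin{theorem}\label{T3}
Let $(M^n,g)$, $n\ge3$, be a complete gradient steady Ricci soliton which satisfies $(\mathrm H_k)$ for an integer $k\ge1$. Assume that the curvature operator is nonnegative, or that $k\le2$ and the sectional curvature is nonnegative. Then $M^n$ is a quotient of $\RR^{n-m}\times N^m$, where $0\le m\le2k$ and $N$ is a steady soliton with positive Ricci curvature, or a point.
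\end{theorem}

These theorems have the following consequences for volume growth and for pointwise decay.

\begin{cor}\label{C1}
Let $(M^n,g)$, $n\ge3$, be a complete gradient steady Ricci soliton.
\begin{itemize}
\item[(i)] Suppose that $\Ric>0$, and that the curvature operator is nonnegative, or $n\le6$ and the sectional curvature is nonnegative. Then $\Vol B_r\ge c\,r^{\lceil n/2\rceil}$ for some $c>0$ and all $r\ge1$.
\item[(ii)] If $\Ric\ge0$ and $\liminf r^{-\beta}\Vol B_r=0$ for some $\beta<\frac32$, the conclusion of Theorem \ref{T2} holds.
\end{itemize}
\end{cor}

\begin{cor}\label{C2}
Let $(M^n,g)$, $n\ge3$, be a complete gradient Ricci soliton with $\Ric\ge0$.
\begin{itemize}
\item[(i)] If it is expanding and $R=o(d(o,\cdot)^{-2})$, it is flat. In particular, this holds if $\Ric\ge\eps Rg$ for some $\eps>0$.
\item[(ii)] If it is steady, $R+|\nabla f|^2=1$ and $\limsup_{x\to\infty}d(o,x)R(x)<\frac12$, the conclusion of Theorem \ref{T2} holds.
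\end{itemize}
\end{cor}

The exponent $n-2$ in Theorem \ref{T1} is optimal, since Bryant's positively curved expanders have $R\asymp r^{-2}$ and Euclidean volume growth. Theorem \ref{T3} is optimal for every $k$. Indeed, the product of $k-1$ cigars with the three dimensional Bryant soliton has $m=2k+1$ and $\int_{B_r}R\asymp r^k$. These products, and products of cigars, attain the exponent of Corollary \ref{C1}(i) in every dimension.

To our knowledge, that exponent was known only for $n=3$ \cite{CMM} and in the K\"ahler case \cite{CZ,Cui}. For noncollapsed solitons the bound $r^{(n+1)/2}$ is proved in \cite{BCMZ}; see the survey \cite{CMZ}. Corollary \ref{C2}(i) should be compared with \cite{Ni,Ma,DZ,Chan2}, which need further assumptions on the curvature, the dimension or the complex structure. The analogue of Corollary \ref{C2}(ii), with the sharp constant $1$, is proved in \cite{Chan} for K\"ahler solitons and for nonnegative sectional curvature. Gap theorems related to Theorem \ref{T1}, for manifolds that need not be solitons, are given in \cite{CL} under nonnegative complex sectional curvature and in \cite{CLL} in dimension three.

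\begin{rem}
Three natural statements are \emph{not} proved here: Theorem \ref{T1} with $\alpha=n-2$ under $\Ric\ge0$ alone, Theorem \ref{T2} with $\alpha=1$, and Theorem \ref{T3} for $k\ge3$ under nonnegative sectional curvature. For the second, our estimate is weakest where the Ricci tensor is close to rank one. For the third, the obstacle is that the Gauss--Bonnet integrand in dimension six can be negative when the sectional curvature is positive \cite{Ger}.
\end{rem}

Our main tool is the function $u=\log(Re^{-f})$. Up to a constant factor, $Re^{-f}$ is the trace of the weighted Einstein tensor of \cite{CMM}, and it is constant on the cigar. The proofs in \cite{MSW,Chan} integrate the identity
\[
\dv\big((2\Ric-Rg)\nabla f\big)=R^2-2|\Ric|^2
\]
on a steady soliton. The right-hand side has no sign when only $\Ric\ge0$. We observe that its negative part is bounded by a multiple of $|\nabla u|^2$, so that $u$ obeys a maximum principle. For Theorem \ref{T3} we replace the Einstein tensor in this identity by the Lovelock tensors and iterate, in analogy with the use of powers of a $(1,1)$-form in \cite{CZ,Cui}.

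Section \ref{S2} contains the inequality for $u$. We treat expanding solitons in Section \ref{S3} and steady solitons in Section \ref{S4}. The algebraic curvature estimates are in the Appendix.

\section{A differential inequality for the weighted scalar curvature}\label{S2}

Let $(M^n,g)$ be a complete expanding or steady gradient soliton with $\Ric\ge0$ which is not Ricci flat. Put $F=-f$ and $y=|\nabla F|$. After scaling $g$ and adding a constant to $f$, we have $\nabla^2F=\Ric+\kappa g$, where
\[
\kappa=0,\quad R+y^2=1\quad\text{(steady)},\qquad\qquad \kappa=\tfrac12,\quad R+y^2=F\quad\text{(expanding)}.
\]
With $\Delta_f=\Delta+\nabla_{\nabla F}$, the standard soliton identities (see \cite{CLN}) read
\begin{equation}\label{ids}
\nabla R=-2\Ric(\nabla F),\qquad \Delta_fR=-2\kappa R-2|\Ric|^2,\qquad \Delta_f\Ric=-2\kappa\Ric-2\Rm(\Ric).
\end{equation}
Here $\Rm(\Ric)(v,v)=\sum_j\mu_j\Rm(v,e_j,v,e_j)$, where $e_j$ is an orthonormal eigenbasis of $\Ric$ with eigenvalues $\mu_j$, and $K_{ij}=R_{ijij}$ denotes the sectional curvatures. By the strong maximum principle, $R>0$.

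Let $\Phi_\tau$ be the flow of $\nabla F$. For $\tau\ge0$ the map $\Phi_{-\tau}$ does not increase lengths, and $R\circ\Phi_\tau$ is nonincreasing in $\tau$. We set $\Omega_t=\{F\le t\}$ and $\Gamma_t=\{F=t\}$, and we write $\nu=\nabla F/y$ where $y>0$. Positive constants $c,C$ may depend on the soliton, but not on radii or levels. Define
\[
u=\log R+F,\qquad E=Rg-2\Ric,\qquad Y=E(\nabla F),\qquad Q=R^2-2|\Ric|^2 .
\]

\begin{proposition}\label{P1}
We have $Y=R\nabla u$, $|\nabla u|\le y$ and $\dv Y=Q+(n-2)\kappa R$. Where $y>0$, let $B$ be the restriction of $\Ric$ to $\nu^\perp$. Then
\begin{equation}\label{key}
Q+\frac{|Y|^2}{y^2}=2\big((\tr B)^2-|B|^2\big)\ge0,
\end{equation}
and therefore
\begin{equation}\label{pde}
\Delta u+\ip{\nabla u-\nabla F,\nabla u}+\frac{R}{y^2}|\nabla u|^2\ge(n-2)\kappa .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{ids}, $Y=R\nabla F+\nabla R=R\nabla u$. The eigenvalues of $E$ lie in $[-R,R]$, so $|\nabla u|\le y$. Since $\dv E=0$, we have $\dv Y=\ip{E,\nabla^2F}=Q+(n-2)\kappa R$.

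Write $\Ric(\nu)=a\nu+b$ with $b\perp\nu$, and let $\beta=\tr B$. Then
\[
Q=(a+\beta)^2-2a^2-4|b|^2-2|B|^2,\qquad |Y|^2/y^2=|E(\nu)|^2=(\beta-a)^2+4|b|^2 .
\]
The sum is $2(\beta^2-|B|^2)$, which is nonnegative because $B\ge0$. Dividing $\dv(R\nabla u)\ge(n-2)\kappa R-R^2|\nabla u|^2/y^2$ by $R$ gives \eqref{pde}.
\end{proof}

The bound $|\nabla u|\le y$ is a form of Hamilton's trace Harnack inequality. Next we treat the case of constant $u$. Splitting arguments in which $\nabla f$ is an eigenvector of $\Ric$ go back to \cite{Der,Chan}.

\begin{proposition}\label{P2}
If the soliton is steady and $u$ is constant, then $M$ is a quotient of $\Sigma^2\times N$ with $N$ Ricci flat.
\end{proposition}

\begin{proof}
Here $Y=0$ and $Q=\dv Y=0$. The set $\{y>0\}$ is dense, since $\Delta F=R>0$. On it $\Ric(\nu)=\frac R2\nu$, and $B$ has rank one by \eqref{key}. Hence $\Ric=\frac R2\Pi$ on $M$, where $\Pi$ is a smooth orthogonal projection of rank two. Where $y>0$, let $\nu,e$ be an orthonormal basis of its image and let $\{v_a\}$ be one of its kernel.

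Commuting derivatives of $F$ gives
\[
\Rm(\nabla F,\cdot,\nabla F,\cdot)=-\nabla_{\nabla F}\Ric-\tfrac12\nabla^2R-\Ric^2 .
\]
Since $R=Ce^{-F}$, we have $\nabla^2R=R\,(dF\otimes dF-\Ric)$. Also $(\nabla\Ric)(v_a,v_a)=0$, because $v_a$ is a null vector of a nonnegative tensor. Thus $K(\nu,v_a)=0$. From $\Ric(\nu,\nu)=\Ric(e,e)$ we then get $\sum_aK(e,v_a)=0$.

Now pair the last equation in \eqref{ids} with $g-\Pi$. The right-hand side gives $-R\sum_a\big(K(\nu,v_a)+K(e,v_a)\big)=0$. The left-hand side gives $\frac R2\ip{\Delta\Pi,g-\Pi}=\frac R2|\nabla\Pi|^2$. So $\Pi$ is parallel. By de Rham's theorem, the universal cover is the product of a Ricci flat manifold and a complete positively curved steady surface. The latter is the cigar \cite{BM}.
\end{proof}

\section{Expanding case: proof of Theorem \ref{T1}}\label{S3}

If $\Ric\equiv0$, then $\nabla^2F=g/2$ and $M=\RR^n$. So we suppose that $R>0$ and contradict $(\mathrm H_\alpha)$. The function $F$ is uniformly convex, and we take $o$ to be its minimum point. Then $F\ge d(o,\cdot)^2/4$, the function $2\sqrt F$ is $1$-Lipschitz, and $R\le R(o)$.

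\begin{lemma}\label{L1}
Let $\rho:\RR\to(0,\infty)$ be continuous and nonincreasing. Suppose that $R\le1$ and $R/y^2\le\rho(F)$ on $\{F\ge t_0\}$, where $t_0>F(o)$. Then for large $t$
\[
\int_{B_{2\sqrt t}}R\ \ge\ c\,t^{\frac{n-2}2}\exp\Big(-\int_{t_0}^t\rho\Big).
\]
\end{lemma}

\begin{proof}
We first note that $u$ has no local maximum. Away from $o$ this follows from \eqref{pde}. At $o$, differentiating the first identity in \eqref{ids} shows that $\nabla^2u$ has eigenvalues $(\mu_j+\frac12)(1-2\mu_j/R)$. One of them is positive because $n\ge3$.

Let $s_0=\max_{\Omega_{t_0}}u$. Set $\chi(s)=\exp\big(\int_{s_0}^s\rho\big)-1$ for $s\ge s_0$, and $\chi(s)=0$ otherwise. Then $\chi(u)$ vanishes on $\Omega_{t_0}$, but not identically. Where $\chi(u)>0$ we have $u\le F$, so $\chi'(u)\ge\rho(F)\chi(u)\ge\chi(u)R/y^2$. By Proposition \ref{P1},
\[
\dv(\chi(u)Y)\ge\frac{n-2}2\chi(u)R+|Y|^2\Big(\frac{\chi'(u)}R-\frac{\chi(u)}{y^2}\Big)\ge\frac{n-2}2\chi(u)R .
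\]
Let $W(t)=\int_{\Omega_t}\chi(u)R$. Since $|Y|\le Ry$ and $y^2\le t$ on $\Gamma_t$,
\begin{equation}\label{ode}
\frac{n-2}2\,W(t)\le\int_{\Gamma_t}\chi(u)Ry\le t\int_{\Gamma_t}\frac{\chi(u)R}y=t\,W'(t).
\end{equation}
Thus $W(t)\ge c\,t^{(n-2)/2}$ for large $t$. The lemma follows, because $\chi(u)\le C\exp\int_{t_0}^t\rho$ on $\Omega_t$.
\end{proof}

\subsection{Cases (b) and (c)}
If $R\to0$, then for each $\eps>0$ the lemma applies with $\rho(t)=\eps/t$ for large $t$. It gives $\int_{B_r}R\ge c\,r^{n-2-2\eps}$, which proves (b). If $R=O(d(o,\cdot)^{-2})$, we may take $\rho(t)=C/t^2$ for large $t$, and we get $\int_{B_r}R\ge c\,r^{n-2}$. If the sectional curvature is nonnegative, then $E\ge0$ and $Q=\ip{E,\Ric}\ge0$. In this case \eqref{ode} holds with $\chi\equiv1$, and we get the same bound. This proves (c).

\subsection{Case (a)}
By (b), we may assume that $R\ge\delta>0$ along a divergent sequence of points. It is enough to show that $\int_{B_r}R\ge cr$ for large $r$.

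The bound $|\nabla u|\le y$ is equivalent to $|\nabla\log R|^2\le-2\ip{\nabla F,\nabla\log R}$. Let $\gamma:[0,1]\to M$ be a geodesic of length at most $1$ starting at $x$. Along the curve $\Phi_{-\tau}(\gamma(\tau))$,
\[
\frac{d}{d\tau}\log R\ge\tfrac12|\nabla\log R|^2-|\nabla\log R|\ge-\tfrac12 .
\]
Hence $R\ge e^{-1/2}R(x)$ on the set $\Phi_{-1}(B_1(x))\subset B_1(\Phi_{-1}x)$. This set has volume at least $e^{-n/2-R(o)}\Vol B_1(x)$. An expanding soliton with $R\ge0$ has at least Euclidean volume growth \cite[Proposition 5.1]{CN}, so $\Vol B_1(x)\ge c$ by Bishop--Gromov. Therefore $\int_{B_1(z)}R\ge c$ whenever $R(\Phi_1z)\ge\delta$.

Given $r$, follow the flow line from a sufficiently distant point with $R\ge\delta$ back to $o$. Along it $R\ge\delta$. Choose points $z_j$ on it with $2\sqrt{F(z_j)}=3j$, for $\sqrt{F(o)}\le j\le r/4$. The balls $B_1(z_j)$ are disjoint and contained in $B_r$, so $\int_{B_r}R\ge cr$. This completes the proof of Theorem \ref{T1}.

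\section{Steady case: proof of Theorems \ref{T2} and \ref{T3}}\label{S4}

In Subsections 4.1--4.3 the soliton is steady, has $\Ric\ge0$ and is not Ricci flat. We put $V(r)=\Vol B_r$ and use the doubling property $V(2r)\le2^nV(r)$ without comment.

\subsection{Volume growth and the size of the level sets}

The upper bound in the next lemma is due to Deruelle \cite{Der}.

\begin{lemma}\label{L2}
For large $r$ we have $cV(r)/r\le\int_{B_r}R\le CV(r)/r$.
\end{lemma}

\begin{proof}
For the upper bound, integrate $R=\Delta F$ against a cutoff function and use $y\le1$. For the lower bound let $\eps=R(o)/4$ and $x\in B_{\eps r}$. We have $d(\Phi_{-\tau}x,\Phi_{-\tau}o)\le\eps r$, and $y^2\le1-4\eps$ along $\Phi_{-\tau}o$. Hence
\[
r-\int_0^rR(\Phi_{-\tau}x)\,d\tau=F(x)-F(\Phi_{-r}x)\le(1-4\eps)r+2\eps r .
\]
So the Jacobian of $\Phi_{-r}$ on $B_{\eps r}$ is at most $e^{-2\eps r}$, and
\[
(1-e^{-2\eps r})V(\eps r)\le\int_0^r\int_{\Phi_{-\tau}(B_{\eps r})}R\ d\tau\le r\int_{B_{2r}}R.\qedhere
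\]
\end{proof}

\begin{lemma}\label{L3}
Suppose that $\liminf V(r)/r^2=0$. Then $F$ is proper and bounded below. Moreover, for all large $t$ with $V(t)\le ct^2$, the diameter of $\Gamma_t$ in $M$ is at most $CV(t)/t$.
\end{lemma}

\begin{proof}
Let $\delta=\delta(n)>0$ be small. Lemma \ref{L2} gives $\inf R=0$. So some level set contains a closed coordinate $(n-1)$-ball $P$ on which $R\le\delta$. Adding a constant to $F$, we may assume that $P\subset\Gamma_0$.

Let $\psi_s$, $s\ge0$, be the flow of $\nabla F/y^2$. It maps $P$ into $\Gamma_s$ with speed at most $1+\delta$. Since $F$ is convex, it does not decrease the length of vectors tangent to the level sets. Hence the Jacobian $j_s$ of $\psi_s|_P$ is nondecreasing in $s$, and $j_s\ge1$, $j_s\ge\|d(\psi_s|_P)\|$. As $\psi_s(P)\subset B_{3t}$ for $s\le2t$ and $t$ large, the coarea formula gives
\begin{equation}\label{area}
c\le\int_Pj_t\le CV(t)/t .
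\end{equation}

\emph{Step 1: $F$ is nearly affine near $\psi_t(P)$.}
Let $z\in P$ and $d(x,\psi_tz)\le10\delta t$. By convexity,
\[
y(x)\ge\frac{F(x)-F(z)}{d(x,z)}\ge\frac{1-10\delta}{1+11\delta},
\]
so $R(x)\le42\delta$. Let $\gamma$ be a unit speed minimizing geodesic in this region. We claim that
\begin{equation}\label{slope}
\int_\gamma(F\circ\gamma)''=\int_\gamma\Ric(\gamma',\gamma')\le(2n+82)\sqrt\delta\le\tfrac1{10}.
\end{equation}
This is clear if $\gamma$ has length at most $2\delta^{-1/2}$. Otherwise, as in Hamilton's distance estimate \cite{Ham95}, use the second variation formula with a test function that equals $1$ except on the two end segments of length $\delta^{-1/2}$, where it is linear.

\emph{Step 2: medians.}
For $q\in M$, let $a_q(s)$ be the median of the function $h_s(z)=d(q,\psi_sz)$ on $P$. It is unique because $P$ is connected. It is $1$-Lipschitz in $q$ and $2$-Lipschitz in $s$. Let $P_s=\{|h_s-a_q(s)|\le1\}$, and let $w$ be $h_s-a_q(s)$ truncated at $\pm1$. Then $w$ has median zero, and $|\nabla w|\le j_s\mathbf 1_{P_s}$ almost everywhere. The $L^1$ Poincar\'e inequality on $P$ gives
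\begin{equation}\label{band}
|P|\le|P_s|+\int_P|w|\le C\int_{P_s}j_s .
\end{equation}
Integrating along coordinate segments of $P$, we also have $\int_P\int_Pd(\psi_tz,\psi_tz')\le C\int_Pj_t$. By \eqref{area}, there is therefore $q_0\in\psi_t(P)$ with $a_{q_0}(t)\le CV(t)/t$.

\emph{Step 3: if $q\in\Gamma_t$ and $\ell=a_q(t)$ lies in $[10,\delta t]$, then $\ell\le CV(t)/t$.}
Let
\[
S=\{\psi_sz:\ t\le s\le t+\ell/100,\ z\in P_s\}.
\]
By \eqref{band}, $\Vol S\ge c\ell$. On $S$ we have $|d(q,\cdot)-a_q(F)|\le1$ and $\ell/2\le d(q,\cdot)\le2\ell$. The ball $B_{2\ell}(q)$ lies in the region of Step 1.

Let $\gamma$ be a minimizing geodesic from $q$ to a point $\gamma(r_2)\in S$. The mean slope of $F\circ\gamma$ lies in $[0,\frac1{50}]$, so $|(F\circ\gamma)'|\le\frac14$ by \eqref{slope}. If also $\gamma(r_1)\in S$ with $r_1<r_2$, then
\[
r_2-r_1\le2+2\,|F(\gamma(r_2))-F(\gamma(r_1))|\le2+\tfrac12(r_2-r_1).
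\]
Thus each minimizing geodesic from $q$ meets $S$ in a set of length at most $4$. Bishop's comparison in polar coordinates at $q$ now gives $\Vol S\le C\ell^{-1}\Vol B_\ell(q)$. Hence $\Vol B_\ell(q)\ge c\ell^2$.

On the other hand, $d=d(o,q)$ lies in $[t/2,2t]$ for large $t$. By Bishop--Gromov,
\[
\Vol B_\ell(q)\le V(d+\ell)-V(d-\ell)\le C\ell\,V(t)/t .
\]
This proves Step 3.

\emph{Step 4: conclusion.}
Let $\Lambda=C_1V(t)/t$, where $C_1$ is so large that $\Lambda$ exceeds $10$ and the bounds of Steps 2 and 3. Suppose that $\Lambda\le\delta t$, which happens for arbitrarily large $t$. Let $\Gamma$ be the component of $\Gamma_t$ containing $\psi_t(P)$. On $\Gamma$ the continuous function $q\mapsto a_q(t)$ omits the value $\Lambda$, and it is smaller at $q_0$. So it is smaller everywhere. For each $q\in\Gamma$, the set $\{z:d(q,\psi_tz)<\Lambda\}$ then has more than half the measure of $P$. Any two such sets meet, so $\Gamma$ has diameter at most $2\Lambda$.

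In particular $\Gamma$ is compact, and $\mathcal E=\bigcup_{s\ge0}\psi_s(\Gamma)$ is an unbounded closed domain with boundary $\Gamma$. If $M\setminus\mathcal E$ were unbounded, the splitting theorem would give $M=\RR\times N$ with $N$ compact. Integrating $R=\Delta_NF$ over $N$ would contradict $R>0$. So $M\setminus\mathcal E$ is bounded. Hence $F$ is proper and bounded below, and all high level sets are connected. The diameter bound therefore applies to the whole of $\Gamma_t$.
\end{proof}

\subsection{A lower bound for the scalar curvature}

Suppose now that $F$ is proper and bounded below, with $\min F=0$. For $t>0$ set
\[
R_*(t)=\max_{\Gamma_t}R,\qquad U(t)=\max_{\Gamma_t}u=\log R_*(t)+t .
\]
The function $R_*$ is nonincreasing.

\begin{lemma}\label{L4}
If $u$ is not constant, then $U$ is strictly increasing for large $t$.
\end{lemma}

\begin{proof}
Suppose that $\max_{\Omega_t}u$ is attained at an interior point $x$. We show that $u$ is constant near $x$. It then follows that $u$ is constant on the connected set $\Omega_t$, which is impossible for large $t$. This proves the lemma.

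If $y(x)>0$, we apply the strong maximum principle to \eqref{pde}. Otherwise $x$ lies in the compact critical set $Z=\{F=0\}$. On $Z$ we have $R=1$ and $u=0$, so $u\le0$ on $\Omega_t$. At every point of $Z$, \eqref{ids} gives
\[
\nabla^2u=\Ric-2\Ric^2\le0 .
\]
Since $\sum\mu_j=1$, the nonzero eigenvalues of $\Ric$ there are either $\frac12,\frac12$ or a single $1$.

The second case is impossible. Indeed, if $\Ric=e_1\otimes e_1$ at a point, then $(\Delta_f\Ric)(v,v)\ge0$ there for all $v\perp e_1$, because $\Ric\ge0$. By \eqref{ids} this means $K(v,e_1)\le0$, which contradicts $\Ric(e_1,e_1)=1$.

So $\nabla u$ and $\nabla^2u$ vanish on $Z$, and $|\nabla u|\le C\,d(\cdot,Z)^2$. Near $Z$ we also have $y^2=1-e^{u-F}\ge F/2$. Following the gradient lines of $F$ down to $Z$, we obtain $d(\cdot,Z)\le2\sqrt{2F}\le4y$. Hence $\nabla u/y^2$ is bounded near $Z$. Thus \eqref{pde} has the form $\Delta u+\ip{X,\nabla u}\ge0$ with $X$ bounded, and this inequality also holds on $Z$. The strong maximum principle again applies.
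\end{proof}

\begin{proposition}\label{P3}
If $u$ is not constant, then $\liminf_{t\to\infty}tR_*(t)\ge\frac12$.
\end{proposition}

\begin{proof}
We may assume that $R_*\to0$. By Lemma \ref{L4}, $U$ is $1$-Lipschitz for large $t$. Fix $\eps>0$, let $\rho=(1+\eps)R_*/(1-R_*)$, and take $t_0$ large. On $[t_0,\infty)$ solve
\[
\xi'=-(1-\rho)\xi+2\rho,\qquad \xi(t_0)>0,\qquad w'=p:=\frac1{1+\xi}.
\]
Then $\xi>0$, $\xi\to0$, and $p'=p(1-p)-\rho\,p(1+p)$. By Lemma \ref{L4}, if $\xi(t_0)$ is large enough, then $U-w$ is larger at $t_0+1$ than at $t_0$.

Suppose that $U-w$ has a local maximum at some $t>t_0$. Then $u-w(F)$ has a local maximum at a point of $\Gamma_t$ where $R=R_*(t)$. There $\nabla u=p\nabla F$ and $\Delta u\le p'y^2+pR$. So \eqref{pde} gives
\[
p'\ge p(1-p)-\frac{R_*}{1-R_*}\,p(1+p),
\]
which contradicts the equation for $p$. Hence $U-w$ is nondecreasing on $[t_0+1,\infty)$. Almost everywhere on this interval,
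\[
(\log R_*)'\ge p-1\ge-\xi .
\]
The quotient $\zeta=\xi/R_*$ therefore satisfies $\zeta'\le-(1-\rho-\xi)\zeta+2\rho/R_*$, and so $\limsup\zeta\le2(1+\eps)$. Since $(1/R_*)'\le\zeta$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

We may assume that $0<\alpha<\frac12$. By Lemmas \ref{L2} and \ref{L3}, $F$ is proper and bounded below. Being convex and Lipschitz, it is comparable to $d(o,\cdot)$ at infinity. Therefore
\[
J(t):=\int_{\Omega_t}R=\int_{\Gamma_t}y\ \asymp\ \frac{V(t)}t,\qquad\liminf_{t\to\infty}t^{-\alpha}J(t)=0 .
\]
By Proposition \ref{P2}, it suffices to show that $u$ is constant. Suppose that it is not, and fix $\theta\in(\alpha,\frac12)$ and $\beta\in(2\alpha,1)$. We claim that
\begin{equation}\label{claim}
\text{if $s$ is large and $J(s)\le s^\alpha$, then $R\ge\theta/s$ on $\Gamma_s$.}
\end{equation}

Let $\sigma=s^\beta$. By Lemma \ref{L3}, $\Gamma_{s+\sigma}$ has diameter at most $Cs^\alpha$. Take $z\in\Gamma_s$; we may assume that $R(z)\le1/s$. Set $d=d(z,\cdot)$ and
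\[
e=d-F+s\ge0 .
\]
Convexity of $F$ gives $\ip{\nabla d,\nabla F}\ge(F-s)/d$ almost everywhere. Hence
\[
|\nabla e|^2\le2-2\ip{\nabla d,\nabla F}\le2e/d ,
\]
an analogue of Perelman's gradient estimate for the reduced distance \cite{Per}.

The gradient line from $z$ reaches a point $x'\in\Gamma_{s+\sigma}$ after length at most $\sigma(1+1/s)$. So $e(x')\le\sigma/s$. Within distance $Cs^\alpha$ of $x'$ we have $d\ge\sigma/2$, and so $|\nabla\sqrt e|\le\sigma^{-1/2}$. If $x\in\Gamma_{s+\sigma}$ is a point where $R=R_*(s+\sigma)$, it follows that
\[
\sqrt{e(x)}\le\sqrt{\sigma/s}+Cs^\alpha\sigma^{-1/2}=o(1)\qquad\text{as }s\to\infty .
\]
Since $u$ is $1$-Lipschitz,
\[
\log R(z)\ge\log R(x)+\sigma-d(z,x)=\log R_*(s+\sigma)-e(x).
\]
Now \eqref{claim} follows from Proposition \ref{P3}.

At every large $s$ with $J(s)\le s^\alpha$, \eqref{claim} gives
\[
J'(s)=\int_{\Gamma_s}\frac Ry\ge\frac\theta s\int_{\Gamma_s}y=\frac\theta sJ(s).
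\]
So for large $s$ the positive function $s^{-\alpha}J(s)$ is increasing wherever it is at most $1$. Its lower limit is then positive, a contradiction. Theorem \ref{T2} is proved.

\subsection{Proof of Theorem \ref{T3}}

Identify the endomorphisms of $\Lambda^pT_xM$ with $\Lambda^p\otimes\Lambda^p$, and use the commutative product
\[
(\omega\otimes\eta)(\omega'\otimes\eta')=(\omega\wedge\omega')\otimes(\eta\wedge\eta').
\]
Let $\cR$ be the curvature operator, with $\ip{\cR(e_i\wedge e_j),e_k\wedge e_l}=R_{ijkl}$. For $2j<n$ define a function $L_j$, a symmetric $2$-tensor $E_j$ and a function $G_j$ by
\[
L_j=\tr\cR^j,\qquad\ip{E_j,h}=\tr(\cR^jh)\ \text{ for symmetric }h,\qquad G_j=\ip{E_j,\Ric}.
\]
The same formula defines $L_j$ when $2j=n$. For a unit vector $v$, $E_j(v,v)$ is the trace of $\cR^j$ on $\Lambda^{2j}(v^\perp)$. Thus $\tr E_j=(n-2j)L_j$, $L_1=R/2$ and $E_1=E/2$. The $E_j$ are the Lovelock tensors, and they are divergence free by the second Bianchi identity \cite{Lov}. On a steady soliton, therefore,
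\begin{equation}\label{lov}
G_j=\dv\big(E_j(\nabla F)\big).
\end{equation}

\begin{proposition}\label{P4}
Let $M^n$ be a complete, simply connected, irreducible, nonflat gradient steady soliton with nonnegative sectional curvature. Then $\Ric>0$. Let $k\ge0$ satisfy $2k+1\le n$, and assume that $k\le2$ or $\cR\ge0$. Then $\int_{B_r}R\ge c\,r^k$ and $V(r)\ge c\,r^{k+1}$ for large $r$.
\end{proposition}

\begin{proof}
By \eqref{ids}, $\Delta_f\Ric\le0$. The strong maximum principle for tensors shows that the kernel of $\Ric$ has constant rank and is parallel (\cite{Ham86}, \cite[Lemma 3.2]{PW}). Hence $\Ric>0$. By Lemma \ref{L2} it remains to prove the first bound, and we may assume that $k\ge1$.

We claim that $L_k>0$. For $k=1$ this is clear.

Suppose that $\cR\ge0$. By Hamilton's strong maximum principle \cite{Ham86}, the image of $\cR$ is the holonomy algebra. The metric is not Einstein, since $\Ric>0$ and $M$ is noncompact. By Berger's classification \cite[Chapter 10]{Besse}, the algebra is $\mathfrak{so}(n)$ or $\mathfrak u(n/2)$. Both contain a $2$-form $\omega$ with $\omega^k\ne0$. At each point $\cR\ge\eps\,\omega\otimes\omega$ for some $\eps>0$, so $L_k\ge\eps^k|\omega^k|^2>0$.

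Suppose instead that $k=2$, and that $L_2=0$ at some point. By Proposition \ref{A2}, there is a unit vector $e_1$ such that all planes orthogonal to $e_1$ are flat. So $e_1$ is a null vector of $E\ge0$. In an eigenbasis of $\Ric$ containing $e_1$ we have $\mu_j=K_{1j}$ for $j\ge2$ and $\mu_1=\sum_{j\ge2}\mu_j$. By \eqref{ids},
\[
0\le(\Delta_fE)(e_1,e_1)=-2|\Ric|^2+4\sum_{j\ge2}\mu_j^2=-2\Big(\mu_1^2-\sum_{j\ge2}\mu_j^2\Big)<0 .
\]
This contradiction proves the claim.

By Proposition \ref{A1}, $E_j\ge0$ for $j\le k$ and $L_{j+1}\le CG_j$ for $1\le j<k$. Moreover $G_k>0$, because $\Ric>0$ and $\tr E_k>0$. Integrating \eqref{lov} against a cutoff function gives
\[
\int_{B_r}G_j\le\frac Cr\int_{B_{2r}}L_j\qquad(1\le j\le k).
\]
Applying this for $j=k,k-1,\dots,1$, we obtain for $r\ge1$
\[
0<\int_{B_1}G_k\le\frac Cr\int_{B_{2r}}L_k\le\frac C{r^2}\int_{B_{4r}}L_{k-1}\le\dots\le\frac C{r^k}\int_{B_{2^kr}}R.\qedhere
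\]
\end{proof}

Now let $M$ be as in Theorem \ref{T3}. Its universal cover is $\RR^{n-m}\times N^m$, where $N=N_1\times\dots\times N_l$ has irreducible nonflat factors of dimensions $n_i$. Restricting $f$ to slices shows that $N$ and each $N_i$ are steady solitons. They have positive Ricci curvature by Proposition \ref{P4}.

Suppose that $m\ge2k+1$. Put $d_i=\lceil n_i/2\rceil$ if $\cR\ge0$, and $d_i=\min\{\lceil n_i/2\rceil,3\}$ otherwise. In both cases $\sum d_i\ge k+1$. We use the curvature bound of Proposition \ref{P4} on $N_1$ and the volume bound on the other factors. For balls in $N$ this gives
\[
\int_{B_r^N}R\ge c\,r^{\sum d_i-1}\ge c\,r^k .
\]

It remains to pass to the quotient. The manifold $N$ has nonnegative sectional curvature and contains no line. So its isometry group is compact, and the isometries of $\RR^{n-m}\times N$ preserve the product \cite[\S6]{CG}. Let $D$ be the unit ball of $\RR^{n-m}$. The deck transformations which map $D\times N$ to a set meeting it move a base point by a bounded distance, so they are finite in number. Hence the covering map has bounded multiplicity on $D\times N$. It follows that $\int_{B_r}R\ge c\,r^k$ on $M$ for large $r$. This contradicts $(\mathrm H_k)$, and Theorem \ref{T3} is proved.

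\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}

For Corollary \ref{C1}(i), take $k=\lceil n/2\rceil-1$. Since $\Ric$ has rank $n>2k$, condition $(\mathrm H_k)$ fails by Theorem \ref{T3}, and Lemma \ref{L2} gives the volume bound. Part (ii) follows from Lemma \ref{L2} and Theorem \ref{T2}.

In Corollary \ref{C2}(i), Bishop's inequality gives $\int_{B_r}R=o(r^{n-2})$, so Theorem \ref{T1}(c) applies. If $\Ric\ge\eps Rg$ and $R>0$, then $d\log R/dF\le-2\eps$ along the gradient lines of $F$. So $R\le Ce^{-2\eps F}$, a known estimate (see \cite{Ni}), and $R=o(d(o,\cdot)^{-2})$.

In Corollary \ref{C2}(ii) we may assume that $R>0$. Since $R\to0$ and $\Ric\ge0$, we have $F/d(o,\cdot)\to1$ at infinity by \cite[Proposition 1]{Chan}. Hence $F$ is proper and $\limsup tR_*(t)<\frac12$. We conclude by Propositions \ref{P3} and \ref{P2}.

\section{Appendix}

We work with an algebraic curvature tensor at a point, and $C$ depends only on $n$. The nonnegativity of the Gauss--Bonnet integrands for $\cR\ge0$ is classical, see \cite{BK}.

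We also use Milnor's formula \cite{Chern}. For a $4$-dimensional subspace $W$, let $p(W)$ be the trace of $\cR^2$ on $\Lambda^4W$. Choose an orthonormal basis of $W$ such that $K_{12}$ is maximal among all planes in $W$, and $K_{13}$ is maximal among the planes $X\wedge X'$ with $X\in\operatorname{span}(e_1,e_2)$ and $X'\in\operatorname{span}(e_3,e_4)$. Then $R_{1213}$, $R_{1214}$, $R_{1223}$, $R_{1224}$, $R_{1323}$ and $R_{1314}$ vanish, and
\begin{equation}\label{milnor}
p(W)=2\big(K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}+R_{1234}^2+R_{1342}^2+R_{1423}^2\big).
\end{equation}

\begin{proposition}\label{A1}
Assume that $\Ric>0$.
\begin{itemize}
\item[(i)] If $\cR\ge0$, then $E_j\ge0$ for $2j<n$, and $L_{j+1}\le CG_j$ for $2j+2\le n$.
\item[(ii)] If the sectional curvature is nonnegative, then $E_1\ge0$. If moreover $n\ge5$, then $E_2\ge0$ and $L_2\le CG_1$.
\end{itemize}
\end{proposition}

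\begin{proof}
Let $e_i$ be an eigenbasis of $\Ric$ with $\mu_1\ge\dots\ge\mu_n>0$. In both cases $0\le K_{ij}\le\min\{\mu_i,\mu_j\}$.

(i) A nonnegative symmetric endomorphism of $\Lambda^p$ is a sum of terms $\omega\otimes\omega$. Hence products of such endomorphisms are nonnegative, and $E_j\ge0$. A nonnegative symmetric matrix of size $N$ is at most $N$ times its diagonal part. The product $\Ric\cdot g$ is diagonal in the basis $e_i\wedge e_j$, with entries $\mu_i+\mu_j$. So $\cR\le C\Ric\cdot g$. Multiplying by $\cR^j$ and taking traces,
\[
L_{j+1}\le C\tr(\cR^j\cdot\Ric\cdot g)=C(n-2j-1)\,G_j .
\]

(ii) For a unit vector $v$, $E_1(v,v)$ is a sum of sectional curvatures and $E_2(v,v)$ is a sum of terms $p(W)$. Both are nonnegative, the latter by \eqref{milnor}. In particular $\mu_1\le R/2$, so $\mu_1\le(n-1)\mu_2$. Therefore
\[
2G_1=\sum_i\mu_i(R-2\mu_i)\ge\mu_2(R-2\mu_2)\ge\mu_2\mu_3\ge\frac{\mu_1\mu_3}{n-1}.
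\]
The tensor with components $R_{ijkl}(\mu_i\mu_j\mu_k\mu_l)^{-1/4}$ is the pullback of $\Rm$ by a linear map. So it has nonnegative sectional curvature. Its scalar curvature is at most $n^2$, hence its norm is at most $C$. Thus
\[
|R_{ijkl}|\le C(\mu_i\mu_j\mu_k\mu_l)^{1/4}.
\]
Every monomial of $L_2$ involves four distinct indices, each exactly twice. So $L_2\le C(\mu_1\mu_2\mu_3\mu_4)^{1/2}\le C\mu_1\mu_3\le CG_1$.
\end{proof}

\begin{proposition}\label{A2}
Let $n\ge4$. Assume that the sectional curvature is nonnegative, $\Ric>0$ and $L_2=0$. Then there is a unit vector $e_1$ such that every plane orthogonal to $e_1$ is flat.
\end{proposition}

\begin{proof}
By \eqref{milnor}, $p(W)=0$ for every $W$. Let $P$ be a plane of maximal curvature, so that $K(P)>0$. By \eqref{milnor}, every plane in $P^\perp$ is flat. Choose unit vectors $e_1\in P$ and $e_3\in P^\perp$ which maximize $K(e_1,e_3)$, and complete $e_1$ to an orthonormal basis $e_1,e_2$ of $P$. Since $\Ric(e_3,e_3)>0$, we have $K_{13}>0$.

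For any unit $e_4\in P^\perp$ orthogonal to $e_3$, formula \eqref{milnor} applies to $e_1,\dots,e_4$. It gives $K_{24}=0$ and $K_{14}K_{23}=0$. As $K_{14}=\Ric(e_4,e_4)>0$, we get $K_{23}=0$. The nonnegative form $\Rm(e_2,\cdot,e_2,\cdot)$ therefore vanishes on $P^\perp$.

For $v\in P^\perp$, the nonnegative form $\Rm(v,\cdot,v,\cdot)$ then vanishes on $e_2$ and on $P^\perp$, hence on $e_1^\perp$. Every plane in $e_1^\perp$ contains a nonzero such $v$, so it is flat.
\end{proof}

\end{document}
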